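\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Algebraic cellular automata with compact fibers]{On the closed image property of algebraic cellular automata with compact fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the closed image property of algebraic cellular automata with compact fibers over an algebraically closed field which may be countable. We prove that it holds for all of them if and only if the group is locally virtually cyclic or the field has infinite transcendence degree. For equidimensional alphabets, we prove that it holds over every group in characteristic zero and over every sofic group in any characteristic. In all these cases the cellular automaton is even a closed map.
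\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the images of algebraic cellular automata over algebraically closed fields, such as $\overline{\Q}$ and $\overline{\F}_p$, that are not assumed to be uncountable.

We begin with some terminology. Let $G$ be a group, $K$ an algebraically closed field, and $A,A'$ nonempty affine algebraic sets over $K$. The set $A^G$ of \emph{configurations} carries the shift action $gx(h)=x(g^{-1}h)$ and the \emph{prodiscrete topology}, which is the product of the discrete topologies on its factors. A map $\tau\colon A^G\to A'^G$ is an \emph{algebraic cellular automaton} if
\[
\tau(x)(g)=\mu((g^{-1}x)\vert_M)\qquad(x\in A^G,\ g\in G)
\]
for some finite \emph{memory set} $M\subset G$ and some regular map $\mu\colon A^M\to A'$. It has the \emph{closed image property} if $\tau(A^G)$ is closed in $A'^G$.

Ceccherini-Silberstein and Coornaert \cite[Theorem 1.1]{CC}, following Gromov \cite[Section 4.D]{Gromov}, proved that every algebraic cellular automaton $\tau\colon A^G\to A^G$ has this property when $K$ is uncountable. With Phung \cite{CCP}, they extended the result to non-affine alphabets and showed that uncountability is not needed when the alphabet is a complete variety. Phung \cite{Phung} treated local rules that are homomorphisms of algebraic groups. For alphabets that are arbitrary infinite sets, Yang \cite{Yang} recently showed that the property characterizes locally finite groups.

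Over a countable field, some hypothesis on $\tau$ is needed even for $G=\Z$ (Example~\ref{ex:countable}). We shall assume that $\tau$ has \emph{compact fibers}. This means that the preimages of any given configuration take only finitely many values at each $g\in G$. It is the case if $\tau$ is finite-to-one. The hypothesis involves only configurations with coordinates in $K$. The difficulty is that a fiber may be finite, or empty, over $K$ and acquire positive dimension over a larger field.

Our first result determines the groups and the fields for which this hypothesis is sufficient. A group is \emph{locally virtually cyclic} if each of its finitely generated subgroups has a cyclic subgroup of finite index.

\begin{theorem}\label{t:classification}
Let $G$ be a group and let $K$ be an algebraically closed field. The following conditions, in which $A$ and $A'$ range over all affine algebraic sets over $K$, are equivalent:
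\begin{enumerate}[\rm (a)]
\item every algebraic cellular automaton $A^G\to A'^G$ with compact fibers is a closed map;
\item every algebraic cellular automaton $A^G\to A^G$ with compact fibers has the closed image property;
\item every injective algebraic cellular automaton $A^G\to A'^G$ has the closed image property;
\item $G$ is locally virtually cyclic, or $K$ has infinite transcendence degree over its prime field.
\end{enumerate}
\end{theorem}

Far more groups are allowed when $A$ is \emph{equidimensional}, that is, when all its irreducible components have the same dimension.

\begin{theorem}\label{t:equidim}
Let $G$ be a group, $K$ an algebraically closed field, and $A$ an equidimensional affine algebraic set over $K$ (e.g., $A=K^n$). Suppose that $K$ has characteristic $0$ or that $G$ is sofic. Then every algebraic cellular automaton $\tau\colon A^G\to A^G$ with compact fibers is a closed map. In particular, it has the closed image property.
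\end{theorem}

The compactness of the fibers is necessary for $\tau$ to be a closed map, apart from trivial cases (Remark~\ref{r:necessary}). In positive characteristic, any counterexample to Kaplansky's direct finiteness conjecture yields a group for which the conclusion of Theorem~\ref{t:equidim} fails (Proposition~\ref{p:kaplansky}). Such a counterexample is announced in \cite{OpenAI}. Our two theorems do not depend on it.

Section~\ref{sec:background} reduces the positive assertions to a local finiteness property. Theorem~\ref{t:equidim} is proved in Section~\ref{sec:equidim} by a specialization argument, combined with the counting method of Gromov \cite{Gromov} and Weiss \cite{Weiss} or with Kaplansky's use of operator algebras \cite{Kaplansky}. Section~\ref{sec:Z} deals with virtually cyclic groups. There we find periodic points modulo $p$ by a theorem of Hrushovski and then lift them, a strategy used by Amerik \cite{Amerik} for rational self-maps. In Section~\ref{sec:relay}, we construct a hierarchy of paths with bounded overlap in every group of superpolynomial growth. In Section~\ref{sec:counter}, we run a computation along these paths and complete the proof of Theorem~\ref{t:classification}. This last part is in the spirit of the planar constructions of Robinson \cite{Robinson} and Kari \cite{Kari}.

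\section{Background material}\label{sec:background}

Throughout, $K$ is an algebraically closed field and $\tau\colon A^G\to A'^G$ is an algebraic cellular automaton over $K$. The memory set $M$ is taken to be symmetric and to contain $1=1_G$.

\subsection{Local quasi-finiteness}
We say that $\tau$ is \emph{locally quasi-finite} if there is a finite set $W\subset G$ such that
$\{x(1):x\in A^G,\ \tau(x)\vert_W=w\}$
is finite for every $w\in A'^W$.

\begin{proposition}\label{p:closed}
If $\tau$ is locally quasi-finite, then it is a closed map.
\end{proposition}

\begin{proof}
Let $X\subset A^G$ be closed and let $y$ be in the closure of $\tau(X)$. Choose an ultrafilter on $X$ along which $\tau(x)$ converges to $y$. For each $g$, the value $x(g)$ stays in a finite set on some member of the ultrafilter. Hence the ultrafilter converges to a point of $X$, whose image is $y$.
\end{proof}

\begin{remark}\label{r:necessary}
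Suppose that $G$ is countably infinite and that $\tau$ is a nonconstant closed map. Then $\tau$ has compact fibers. Otherwise, some $y$ has preimages $x_n$, $n\in\N$, with distinct values at $1$. Modifying $x_n$ farther and farther from $1$, we obtain configurations $x_n'$ with $\tau(x_n')\neq y$ and $\tau(x'_n)\to y$. They form a closed set whose image is not closed.
\end{remark}

\begin{example}\label{ex:countable}
Suppose that $K=\{a_n:n\in\Z\}$ is countable. Take $A=K^3$ and
\[
\tau(a,u,w)(n)=\bigl(a(n),\ u(n+1)-u(n),\ (u(n)-a(n))w(n)\bigr).
\]
A preimage of $n\mapsto(a_n,0,1)$ amounts to a constant $u$ different from every $a_n$. This can be achieved on each finite interval but not on $\Z$. Thus the image of $\tau$ is not closed.
\end{example}

\subsection{Induction and restriction}\label{ss:induction}
If a subgroup $H\subset G$ contains $M$, then $\mu$ defines a cellular automaton $\tau_H$ over $H$, and $\tau$ is a product of copies of $\tau_H$ indexed by $G/H$. Therefore injectivity, compactness of the fibers, local quasi-finiteness, and the closed image property each hold for $\tau$ if and only if they hold for $\tau_H$.

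Until the end of Section~\ref{sec:relay}, we assume that $M$ generates $G$. We use the associated left-invariant word metric and write $B_n=M^n$ for the ball of radius $n$ about $1$.

\subsection{Generic points}
Fix an algebraically closed extension $L$ of $K$ of uncountable transcendence degree over $K$. Then $\tau$ extends to $A(L)^G$. If $a$ is a family of points and $k\subset L$ is a subfield, $k(a)$ denotes the field generated over $k$ by the coordinates of $a$, and $\td(a/k)$ its transcendence degree over $k$. We call $a$ \emph{transcendental} over $k$ if $\td(a/k)>0$. When $k$ is algebraically closed and $a$ is finite, the \emph{locus} of $a$ over $k$ is the smallest algebraic set defined over $k$ which contains $a$. It is irreducible of dimension $\td(a/k)$, and $a$ is a \emph{generic point} of it.

The subfields of $L$ that we use have at most countable transcendence degree over $K$, so that embeddings of these fields into $L$ can always be extended. We also use the compactness theorem in the following form. Consider a family of $K$-constructible conditions on countably many unknowns, each condition involving finitely many of them. If every finite subfamily has a solution, then the whole family has a solution in $L$.

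\begin{lemma}\label{l:transcendental}
If $\tau$ is not locally quasi-finite, then there is $x\in A(L)^G$ such that $x(1)$ is transcendental over $K(\tau(x))$.
\end{lemma}

\begin{proof}
The conclusion says that $(\tau(x)\vert_W,x(1))\notin C$ for every finite $W\subset G$ and every $K$-constructible set $C\subset A'^W\times A$ with finite fibers over $A'^W$. Each of these conditions can be satisfied by hypothesis, and any finite conjunction of them is a condition of the same form.
\end{proof}

The next statement is a routine variant of the arguments in \cite{Gromov}.

\begin{proposition}\label{p:large}
If $K$ has infinite transcendence degree and $\tau$ has compact fibers, then $\tau$ is locally quasi-finite.
\end{proposition}

\begin{proof}
Otherwise, take $x$ as in Lemma~\ref{l:transcendental}. It has conjugates $x_1,x_2,\dots$ over $K(\tau(x))$ with distinct values at $1$. Let $K_0\subset K$ be a finitely generated field of definition of $A$, $A'$, and $\mu$. The countable field $K_0(x_1,x_2,\dots)$ embeds in $K$ over $K_0$. The images of the $x_j$ lie in one fiber of $\tau$, which is not compact.
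\end{proof}

\section{Equidimensional alphabets}\label{sec:equidim}

\subsection{Specialization}
We call $x\in A(L)^G$ \emph{almost free} if the fields $K(x(g))$, for $g$ outside some finite set, are algebraically independent over $K$.

If $x$ is almost free and $t$ is a finite tuple in $L$, then $K(t)$ is algebraically independent from $K(x\vert_{G\setminus\Omega})$ over $K$ for every sufficiently large finite set $\Omega$. Indeed, let $\Omega_0$ be an exceptional set for $x$ and choose a finite set $\Lambda\subset G\setminus\Omega_0$ minimizing $\td(t/K(x\vert_\Lambda))$. By additivity of transcendence degrees, $K(t,x\vert_\Lambda)$ is independent from $K(x\vert_{G\setminus(\Omega_0\cup\Lambda)})$.

The following result requires no hypothesis on $G$, $K$, $A$, or $A'$.

\begin{proposition}\label{p:specialization}
Suppose that $\tau$ has compact fibers. If $x\in A(L)^G$ is almost free, then $K(x)$ is algebraic over $K(\tau(x))$.
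\end{proposition}

\begin{proof}
Call a tuple $(x_0,\dots,x_n)$ of almost free configurations \emph{admissible} if its members have a common image $y$, the point $x_0(1)$ is transcendental over $K(y)$, and $x_1(1),\dots,x_n(1)$ are distinct. If the proposition fails for $x$, then $(x,x)$ is admissible after a translation.

Let $(x_0,\dots,x_n)$ be admissible and let $\Lambda\ni1$ be finite. We claim that there is an admissible tuple $(z_0,\dots,z_n)$ such that, for $j\geq1$ and $g\in\Lambda$, the point $z_j(g)$ has coordinates in $K$, and is equal to $x_j(g)$ if the latter already has coordinates in $K$.

Put $t=(x_j\vert_\Lambda)_{1\leq j\leq n}$ and let $T$ be its locus over $K$. Replacing $x_0$ by a conjugate over $K(y)$, we may assume that $x_0(1)$ is transcendental over $K(y,t)$. Choose a finite set $\Omega\supset\Lambda$ such that $K(t)$ is independent from $K(x_j\vert_{G\setminus\Omega})$ for each $j\geq0$. Put $I=\Omega M$ and let $k$ be the algebraic closure of $K(y\vert_{G\setminus I})$. For every $j$, this field lies in the algebraic closure of $K(x_j\vert_{G\setminus\Omega})$. Consider the following loci over $k$:
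\[
\begin{array}{ll}
Z \text{ of } (t,x_0\vert_{IM},\dots,x_n\vert_{IM}),\quad & V_j \text{ of } x_j\vert_{IM\setminus\Omega},\\[2pt]
Z' \text{ of } (t,y\vert_I,x_0(1)), & Z'' \text{ of } (t,y\vert_I).
\end{array}
\]
We have $\dim Z'>\dim Z''$. The natural maps from $Z$ to $Z'$, to $Z''$, and to each $T_k\times V_j$ are dominant, the last ones by the choice of $\Omega$.

By generic flatness, there is a dense open set $Z^\circ\subset Z$ on which all these maps are flat and take their values in open sets that are flat over $T_k$. Since $T(K)$ is dense in $T_k$, we can choose $t_0\in T(K)$ in the image of $Z^\circ$ such that its $n$ entries at $1$ are still distinct. Let $\zeta$ be a generic point over $k$ of a component of the fiber of $Z^\circ$ over $t_0$. By flatness, its image in $V_j$ is generic, and its images in $Z'$ and $Z''$ have transcendence degrees $\dim Z'-\dim T$ and $\dim Z''-\dim T$ over $k$.

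There is therefore a $k$-embedding of $k(x_j\vert_{G\setminus\Omega})$ into $L$ which sends $x_j\vert_{IM\setminus\Omega}$ to the corresponding part of $\zeta$. Define $z_j$ outside $\Omega$ by applying this embedding to $x_j$, and on $\Omega$ by means of $\zeta$. The $z_j$ are almost free. Their images coincide with $y$ outside $I$, and with each other on $I$ because $\zeta\in Z$. Finally, $z_0(1)$ is transcendental over $k(\tau(z_0)\vert_I)$ since $\dim Z'>\dim Z''$. This proves the claim.

Now $(z_0,\dots,z_n,z_0)$ is again admissible. We repeat the procedure with $\Lambda=B_1,B_2,\dots$. For each $j\geq1$ and each $g\in G$, the value at $g$ of the $j$th configuration is eventually a fixed point of $A$. In the limit we obtain infinitely many elements of $A^G$ with the same image and with distinct values at $1$. This is a contradiction.
\end{proof}

\subsection{Generic configurations}
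We now assume the hypotheses of Theorem~\ref{t:equidim}. Let $A_i$, $i\in S$, be the irreducible components of $A$ and let $d$ be their dimension. Choose a finite morphism $\pi\colon A\to K^d$. For $s\in S^G$, let $\xi_s$ be a configuration whose values are independent generic points of the $A_{s(g)}$, and put $\eta_s=\pi\circ\tau(\xi_s)$.

By Proposition~\ref{p:specialization}, $\xi_s(1)$ is algebraic over $K(\eta_s\vert_W)$ for some finite $W\ni1$. This property depends only on $s\vert_{WM}$. As $S^G$ is compact, we can fix $W$ such that
\begin{equation}\label{e:generic}
\xi_s(g)\text{ is algebraic over }K(\eta_s\vert_{gW})\quad\text{for all }s\in S^G,\ g\in G.
\end{equation}

\begin{lemma}\label{l:dominant}
For every $s\in S^G$, the coordinates of $\eta_s$ are algebraically independent over $K$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is sofic and that $\td(\eta_s\vert_E/K)<d|E|$ for some finite set $E$. Choose $r$ with $EM\cup WM\subset B_{r-1}$. For every $\varepsilon>0$, there is a finite $M$-labeled graph $\Gamma$ in which at least $(1-\varepsilon)|\Gamma|$ vertices are \emph{good}, in the sense that their ball of radius $2r$ is isomorphic to $B_{2r}$ (see \cite{Weiss}). Select at least $(1-\varepsilon)|\Gamma|/|B_{2r}|$ good vertices whose balls of radius $r$ are disjoint. Label the vertices of $\Gamma$ by $S$ so that each of these balls carries $s\vert_{B_r}$.

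Place independent generic points of the corresponding components at the vertices, and let $\eta$ be obtained by applying $\pi\circ\mu$ at every vertex whose ball of radius $1$ is isomorphic to $B_1$. By \eqref{e:generic}, the points placed at good vertices are algebraic over $K(\eta)$. On the other hand, the coordinates of $\eta$ satisfy a relation in each selected ball. Hence
\[
(1-\varepsilon)d|\Gamma|\leq\td(\eta/K)\leq d|\Gamma|-(1-\varepsilon)|\Gamma|/|B_{2r}|,
\]
which is false for small $\varepsilon$.

Suppose now that $K$ has characteristic $0$. Both \eqref{e:generic} and the conclusion are statements about the dimensions of images of regular maps defined over a countable field. We may therefore assume that $K=\C$. Choose a Borel probability measure $\nu$ on $A$ which charges every component and vanishes on algebraic subsets of dimension less than $d$. The map $\pi$ provides local coordinates at $\nu$-almost every point. In these coordinates, $x\mapsto\pi\circ\tau(x)$ has a Jacobian matrix $J(x)$ for $\nu^G$-almost every $x$. It consists of $d\times d$ blocks indexed by $(g,h)\in G\times G$, which vanish unless $h\in gM$.

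By \eqref{e:generic}, the differentials of the coordinates of $\pi(\xi_s(1))$ are linear combinations, with rational functions as coefficients, of those of $\eta_s\vert_W$. Choosing such expressions for the finitely many patterns $s\vert_{WM}$ and translating them, we get a measurable equivariant matrix $J'(x)$, whose blocks vanish unless $h\in gW$, such that $J'J=\Id$.

Thus $J$ and $J'$ are operators affiliated with the finite von Neumann algebra of $d\times d$ matrices over $L^\infty(A^G,\nu^G)\rtimes G$. In the ring of affiliated operators (see \cite[Chapter 8]{Luck}), a left invertible element is invertible, because the isometry in its polar decomposition is unitary. Therefore $JJ'=\Id$, and the rows of $J(x)$ are linearly independent almost everywhere. Every finite pattern of components has positive measure, so the conclusion follows from the Jacobian criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equidim}]
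Subgroups of sofic groups are sofic. By Subsection~\ref{ss:induction} and Proposition~\ref{p:closed}, it is enough to show that $\tau$ is locally quasi-finite when $M$ generates $G$.

Put $\Omega=WM$ and $I=\Omega M$. Fix $s\in S^G$, let $X=\prod_{g\in\Omega}A_{s(g)}$, and let $f\colon X\to(K^d)^W$ be the map induced by $\pi\circ\mu$. We first bound the dimension of an irreducible component $P$ of a fiber of $f$.

Let $x$ coincide with $\xi_s$ outside $\Omega$ and let $x\vert_\Omega$ be a generic point of $P$ over $K(\xi_s)$. Then $x$ is almost free. The configuration $y=\pi\circ\tau(x)$ coincides with $\eta_s$ outside $I$ and has coordinates in $K$ on $W$. Put
\[
k=K(\eta_s\vert_{G\setminus I})\subset K(\xi_s\vert_{G\setminus\Omega}),\qquad e=\td(\xi_s\vert_{G\setminus\Omega}/k).
\]
Proposition~\ref{p:specialization} and Lemma~\ref{l:dominant} give
\begin{align*}
e+d|\Omega|&=\td(\xi_s/k)=\td(\eta_s/k)=d|I|,\\
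e+\dim P&=\td(x/k)=\td(y/k)\leq d|I|-d|W|.
\end{align*}
Hence $e$ is finite and $\dim P\leq d|\Omega|-d|W|$.

Now consider the map $F(u)=(f(u),u(1))$ on $X$. By \eqref{e:generic}, its image has dimension at most $d|W|$. All its nonempty fibers thus have dimension at least $d|\Omega|-d|W|$. Consequently, each of them contains an irreducible component of the fiber of $f$ in which it lies. So $u(1)$ takes finitely many values on each fiber of $f$. As there are finitely many possibilities for $X$, we conclude that $\tau$ is locally quasi-finite.
\end{proof}

\section{Virtually cyclic groups}\label{sec:Z}

The aim of this section is the following result.

\begin{theorem}\label{t:Z}
If $G$ is virtually cyclic and $\tau$ has compact fibers, then $\tau$ is locally quasi-finite.
\end{theorem}

The \emph{type} of a sequence of points over an algebraically closed field is the set of constructible conditions that it satisfies, each involving finitely many terms. The types of sequences indexed by $\Z$ in a given variety form a compact Hausdorff space, in which these conditions define a basis of clopen sets. The shift is a homeomorphism of this space. Recall that every nonempty closed invariant subset contains a minimal one, and that every point of a minimal subset returns to each of its neighborhoods at some positive time.

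Given two maps $\alpha,\beta\colon\Gamma\to X$, a \emph{path} is a sequence $(\gamma_n)$ in $\Gamma$ with $\beta(\gamma_n)=\alpha(\gamma_{n+1})$. We use the following theorem of Hrushovski \cite{Hrushovski}, of which a geometric proof is given by Varshavsky \cite{Varshavsky}.

\begin{theorem}[Hrushovski]\label{t:hrushovski}
Let $\alpha,\beta\colon C\to V$ be dominant morphisms of irreducible varieties over $\overline{\F}_p$, all defined over $\F_q$, and let $\phi$ be the $q$-Frobenius map. For every large $n$, there is $c\in C(\overline{\F}_p)$ with $\beta(c)=\phi^n(\alpha(c))$.
\end{theorem}

Its use to produce periodic points is well known (cf.\ \cite{Fakhruddin}).

\begin{lemma}\label{l:periodic}
Let $\alpha,\beta\colon\Gamma\to X$ be morphisms of possibly reducible quasi-affine varieties over $k=\overline{\F}_p$. If there are paths of every finite length, then there is a periodic bi-infinite path in $\Gamma(k)$.
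\end{lemma}

\begin{proof}
By compactness, the space of types of bi-infinite paths is nonempty. In a minimal subset of it, choose a path for which $\td(\alpha(\gamma_0)/k)$ is least, and let $V$ be the locus of $\alpha(\gamma_0)$ in $X$. By recurrence, $\alpha(\gamma_m)\in V$ for some $m\geq1$. This point is generic in $V$ by our choice. The locus $C$ of $(\gamma_0,\dots,\gamma_{m-1})$ in $\Gamma^m$ thus dominates $V$ through both of its endpoints. With $c$ as in Theorem~\ref{t:hrushovski}, the concatenation of $c,\phi^n(c),\phi^{2n}(c),\dots$ is a periodic path.
\end{proof}

Let $O$ be a valuation ring of $K$ with residue field $k$. We say that a morphism of schemes $Z\to Z'$ has the \emph{lifting property} if, for every $z'\in Z'(O)$, each $k$-point of $Z$ above the reduction of $z'$ is the reduction of an $O$-point above $z'$.

\begin{lemma}\label{l:lifting}
Let $Z\to Z'$ be a dominant morphism of integral schemes of finite type over $\Z$. On some dense open subset of $Z$, it is flat and has the lifting property for every $O$.
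\end{lemma}

\begin{proof}
By Noether normalization and generic flatness, its restriction to some dense open set is a composite of open immersions, a finite flat morphism, and the projection of an affine space onto its base. Only the finite flat morphism needs an argument. Let $E$ be a finite flat $O$-algebra and let $E\to k$ be an $O$-algebra homomorphism. By going-down, its kernel contains a prime $\mathfrak p$ lying over $0$. The domain $E/\mathfrak p$ is integral over $O$, and hence equal to $O$ because $K$ is algebraically closed. This gives the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
The case of a finite group is trivial. Otherwise, write $G=HT$, where $H\cong\Z$ and $T$ is a finite set of coset representatives, and identify $A^G$ with $(A^T)^H$. After shifting the output and grouping consecutive letters into blocks, we may assume that $G=\Z$ and $\tau(x)(n)=\mu(x(n),x(n+1))$. We write $y=\tau(x)$. Suppose that $\tau$ is not locally quasi-finite.

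\emph{Step 1. A minimal set.}
By Lemma~\ref{l:transcendental}, there is $x\in A(L)^\Z$ with $x(0)$ transcendental over $K(y)$. Suppose that $x(a)$ and $x(b)$ are algebraic over $K(y)$ for some $a<0<b$. Then the regular map $x\vert_{[a,b]}\mapsto(x(a),x(b),y\vert_{[a,b-1]})$ has an infinite fiber over $L$, and hence one over $K$. Extending its elements by the same values outside $[a,b]$ gives a noncompact fiber of $\tau$, which is excluded.

So $x(n)$ is transcendental over $K(y)$ for all $n$ in a half-line. For each $n$, this is a closed condition on the type of $x$. By shifting and compactness, the set of types satisfying it for all $n\in\Z$ is nonempty. Let $\mathcal M$ be a minimal closed invariant subset of this set.

\emph{Step 2. A family of correspondences.}
Let $r\geq1$ be the least value of $\td(x(0)/K(y))$ on $\mathcal M$. Choose $J=[-j,j]$ such that $\td(x(0)/K(y\vert_J))=r$ at some point of $\mathcal M$. Among such points, choose one for which $\td(y\vert_J/K)$ is least. Let $Y$ and $X$ be the loci over $K$ of $y\vert_J$ and $(y\vert_J,x(0))$. The fibers of $X\to Y$ have dimension at most $r$ over a dense open set $Y_0\subset Y$.

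By recurrence, there is $m\geq1$ such that $(y\vert_{m+J},x(m))$ lies in $X$ above $Y_0$. The two minimal choices imply first that $\td(x(m)/K(y\vert_{m+J}))=r$, and then that this point is generic in $X$. Let $\Delta$ and $\Gamma$ be the loci over $K$ of
\[
y\vert_{[-j,m+j]}\qquad\text{and}\qquad(y\vert_{[-j,m+j]},x\vert_{[0,m]}).
\]
Restriction to the two ends gives dominant maps $\alpha,\beta\colon\Gamma\to X$ and $\alpha,\beta\colon\Delta\to Y$, compatible with the projections $\Gamma\to\Delta$ and $X\to Y$. By the minimality of $r$, each of the two induced maps $\Gamma\to\Delta\times_YX$ has an image of dimension $\dim\Delta+r$. Above $Y_0$, the fiber product has at most this dimension. So each image is dense in an irreducible component of the fiber product.

A bi-infinite path in $\Gamma(K)$ defines, by concatenation, a configuration in $A^\Z$. Its image under $\tau$ depends only on the projected path in $\Delta(K)$. We shall reach a contradiction by finding infinitely many paths with the same projection and with distinct values of $\alpha(\gamma_0)$.

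\emph{Step 3. Reduction.}
Choose integral affine models of these four varieties and of the maps between them over a finitely generated subring $R\subset K$, and keep the same letters for them. Let $P_\alpha$ and $P_\beta$ be the two fiber products $\Delta\times_YX$ with their reduced structure. By Lemma~\ref{l:lifting}, there are dense open sets $\Delta^\circ\subset\Delta$ and $\Gamma^\circ\subset\Gamma$, with $\Gamma^\circ$ lying above $\Delta^\circ$, such that the maps
\begin{equation}\label{e:maps}
\Delta^\circ\to\Spec R,\quad \alpha,\beta\colon\Delta^\circ\to Y,\quad
\Gamma^\circ\to\Delta,\quad\Gamma^\circ\to P_\alpha,\quad\Gamma^\circ\to P_\beta
\end{equation}
are flat and have the lifting property. For the last two, we apply the lemma after removing the other components of the target.

There is a maximal ideal of $R$ over which the geometric fibers of $\Gamma^\circ$ and $X$ are irreducible and $\alpha,\beta$ remain dominant \cite[9.6.1 and 9.7.7]{EGA}. It gives a homomorphism $R\to k=\overline{\F}_p$. By the extension theorem for places, this extends to the residue map $O\to k$ of a valuation ring $O$ of $K$.

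\emph{Step 4. Paths over $k$.}
By dominance, $\Gamma^\circ_k$ has paths of every finite length. By Lemma~\ref{l:periodic}, it has a path of some period $\ell$. Let $\delta=(\delta_n)$ be its projection to $\Delta^\circ(k)$. Let $\Gamma_n$ be the fiber of $\Gamma^\circ$ over $\delta_n$ and $X_n$ the fiber of $X$ over $\alpha(\delta_n)$. Every component of $X_n$ has dimension at least $r$ \cite[13.1.1]{EGA}, so finite subsets of $X_n(k)$ are nowhere dense.

By flatness in \eqref{e:maps}, the maps $\Gamma_n\to X_n$ and $\Gamma_n\to X_{n+1}$ are universally open. The space of paths of a given finite length above $\delta$ is nonempty, and its projections to the $X_n$ are therefore open. Consequently, for any finite set $E\subset X_0(k)$, there are arbitrarily long paths above $\delta$ which avoid $E$ at all times divisible by $\ell$. Apply Lemma~\ref{l:periodic} to the variety of paths above $(\delta_0,\dots,\delta_{\ell-1})$ with both endpoints in $X_0\setminus E$. We get a bi-infinite path above $\delta$ with $\alpha(\gamma_0)\notin E$. Hence $\alpha(\gamma_0)$ takes infinitely many values on the paths above $\delta$.

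\emph{Step 5. Lifting.}
Lift $\delta_0$ to $\Delta^\circ(O)$. Using the lifting property of $\alpha,\beta\colon\Delta^\circ\to Y$ successively in both directions, extend this to a path $\widetilde\delta$ in $\Delta^\circ(O)$ reducing to $\delta$. Let $\gamma$ be any path in $\Gamma^\circ(k)$ above $\delta$. Lift $\gamma_0$ above $\widetilde\delta_0$. Once $\widetilde\gamma_n$ is chosen, the pair $(\widetilde\delta_{n+1},\beta(\widetilde\gamma_n))$ is an $O$-point of $P_\alpha$, above which we lift $\gamma_{n+1}$. Negative indices are treated with $P_\beta$. Thus every path above $\delta$ lifts to a path above $\widetilde\delta$. Together with Step~4, this gives the contradiction announced in Step~2.
\end{proof}

\section{Relay systems}\label{sec:relay}

A \emph{relay system} on $G$ consists of subsets $S_n\subset G$, $n\in\N$, and, for each $n$ and each $g\in S_n$, a geodesic path from $g$ to a point of $S_{n+1}$. This path is called a \emph{wire of level $n$}. We require that $S_0$ meet every ball of some fixed radius, and that the total number of wires through a point of $G$ be uniformly bounded.

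\begin{example}\label{ex:plane}
In $\Z^2$, take $S_n=(2^n,2^n)+2^{n+1}\Z^2$. Join each point of $S_n$ to $S_{n+1}$ by a horizontal segment followed by a vertical one, both of length $2^n$. The first lies in a row of $2$-adic valuation $n$ and the second in a column of $2$-adic valuation $n+1$. Hence each point lies on at most six wires.
\end{example}

\begin{theorem}\label{t:relay}
Every finitely generated group which is not virtually nilpotent admits a relay system.
\end{theorem}

Put $v_n=|B_n|$. We have $v_{m+n}\leq v_mv_n$. By Gromov's polynomial growth theorem, in the form given in \cite{DW}, we also have $v_n/n^d\to\infty$ for every $d$.

Order $M$ and let $[g,h]$ be the path from $g$ to $h$ labeled by the lexicographically first geodesic word for $g^{-1}h$. We call these paths \emph{segments}. Left translates and subpaths of segments are segments.

Let $n_0$ be a large integer. Define inductively $V_k=v_{n_k}$, and let $n_{k+1}$ be the least integer $n$ with $v_n\geq V_k^{100}$. For $k\geq1$, put $\rho_k=10n_{k-1}$. Then
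\begin{equation}\label{e:scales}
V_k^{100}\leq V_{k+1}\leq V_k^{101},\qquad n_{k+1}\geq100n_k,\qquad v_{\rho_k}\leq V_k^{1/10}.
\end{equation}
Given subsets $P_n\subset G$ for $n\geq n_1$, a \emph{link of level $n$} is a segment $[g,h]$ of length at most $n$ with $g\in P_n$ and $h\in P_{n+1}$. Its \emph{ends} are the pairs $(g,n)$ and $(h,n+1)$. It belongs to \emph{band $k$} if $n_k\leq n<n_{k+1}$. A family of links is \emph{independent} if no two of them have an end in common.

\begin{lemma}\label{l:random}
There is an absolute constant $C$ such that, if $n_0$ is large enough, the sets $P_n$ can be chosen with the following properties:
\begin{enumerate}[\rm (i)]
\item for $n\geq n_1$, each ball of radius $n$ contains at most $2n^2$ points of $P_n$ and at least $n^2/(2v_1)$ points of $P_{n+1}$;
\item for $k\geq1$ and each segment $\sigma$ of length at most $10n_{k+1}$, there are no $C$ independent links of band $k$ which all come within distance $\rho_k$ of $\sigma$.
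\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=36\cdot101^2$ and $C=404(c+1)$. Include each $g$ in each $P_n$ independently with probability $n^2/v_n$. The bad events of band $k$ are the failure of (i) for a given ball with $n_k\leq n<n_{k+1}$, and the failure of (ii) for a given $\sigma$. We claim that each has probability at most $V_k^{-C/2}$.

For (i), Chernoff's inequality gives the bound $2\exp(-n^2/(8v_1))$. This suffices since $V_k\leq v_1^n$ and $n_0$ is large.

For (ii), note that at most $(n+1)v_n$ segments of length at most $n$ pass through a given point. The expected number of links of level $n$ through it is thus at most $(n+1)^5/v_n$. By \eqref{e:scales}, the expected number of links of band $k$ coming within distance $\rho_k$ of $\sigma$ is at most
\[
11\,n_{k+1}^7V_k^{-9/10}\leq V_k^{-1/2}.
\]
The last inequality holds for large $n_0$ because the growth is superpolynomial and $v_{n_{k+1}}\leq V_k^{101}$. Independent links are present independently of each other, so the claim follows from the union bound.

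Attach each event to the center of its ball or to the origin of its segment. At most $V_{k+1}^{11}$ events of band $k$ are attached to a given point. They depend only on choices made within distance $12n_{k+1}$ of that point, at levels in $[n_k,n_{k+1}]$. An event of band $k$ therefore shares choices with at most $V_{k+2}^{36}\leq V_k^c$ events, all of bands $k-1$, $k$, or $k+1$.

Give each event of band $k$ the weight $V_k^{-C/4}$. The weights of its neighbors have sum at most $V_k^{c-C/404}\leq1/2$, and its probability is at most half of its own weight. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, any finite family of bad events can be avoided. By compactness, all of them can be avoided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:relay}]
Put $C_1=4C(8v_1+1)$ and $C_2=CC_1$. Take the $P_n$ as in Lemma~\ref{l:random}, with $n_0^2\geq8v_1C_2$. Fix $N>n_1$ and put $Q_N=P_N$. For $n=N-1,\dots,n_1$, we shall choose $Q_n\subset P_n$ and, for each $g\in Q_n$, a link of level $n$ from $g$ to $Q_{n+1}$, called a wire, so that:
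\begin{enumerate}[(1)]
\item each ball of radius $n$ contains at most $C_2$ points of $P_n\setminus Q_n$;
\item at most $8v_1$ wires of level $n$ terminate at any given point;
\item every wire of band $k$ stays at distance greater than $\rho_k$ from all wires of bands $\geq k+2$.
\end{enumerate}
For the wires chosen so far, these conditions imply that
\begin{equation}\label{e:few}
\text{a ball of radius $\rho_k/2$ meets at most $C_1$ wires of bands $\geq k$.}
\end{equation}
Indeed, by (3) it meets wires from at most two such bands. In each band, a maximal independent family of the wires meeting the ball has at most $2C$ ends, by (ii) applied to the center. Each end belongs to at most $8v_1+1$ wires by (2).

Suppose that the levels above $n$ have been treated and that $n_k\leq n<n_{k+1}$. Call a link of level $n$ \emph{bad} if it comes within distance $\rho_k$ of a wire of band $\geq k+2$. Let $\mathcal B$ be a maximal independent family of bad links.

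Consider a ball of radius $n$. A bad link with an endpoint in this ball comes within distance $\rho_k$ of a point of such a wire lying in the concentric ball of radius $5n_{k+1}=\rho_{k+2}/2$. By \eqref{e:few}, at most $C_1$ such wires meet the larger ball, and each meets it inside a subsegment of length at most $10n_{k+1}$. By (ii), at most $C_2$ links of $\mathcal B$ have an endpoint in the original ball.

Obtain $Q_n$ from $P_n$ by removing the initial points of the links of $\mathcal B$, and $Q'$ from $Q_{n+1}$ by removing their terminal points. Then (1) holds, and no link from $Q_n$ to $Q'$ is bad, by the maximality of $\mathcal B$. Each point of $Q_n$ is linked to at least
\[
n^2/(2v_1)-2C_2\geq n^2/(4v_1)
\]
points of $Q'$. Each point of $Q'$ is linked to at most $2n^2$ points of $Q_n$. Thus every finite set $F\subset Q_n$ is linked to at least $|F|/(8v_1)$ points of $Q'$. Hall's marriage theorem for locally finite graphs now provides wires satisfying (2) and (3). This completes the induction.

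For each $g$ and $n$, there are only finitely many possible choices. Letting $N\to\infty$ along a subsequence, we obtain sets $Q_n$ and wires for all $n\geq n_1$, with at most $C_1$ wires through each point. By (i) and (1), the set $Q_{n_1+1}$ meets every ball of radius $n_1$. It remains to put $S_n=Q_{n_1+1+n}$.
\end{proof}

\section{Failure of the closed image property}\label{sec:counter}

\subsection{Enumerating the ground field}
Given a relation $\mathcal R\subset K^m\times K^m$ and a point $q_0\in K^m$, a \emph{run} is an infinite sequence $q_0,q_1,\dots$ in $K^m$ with $(q_i,q_{i+1})\in\mathcal R$ for all $i$.

\begin{lemma}\label{l:machine}
Suppose that $K$ has finite transcendence degree. Then there are $m$, $q_0$, and a constructible relation $\mathcal R$ such that a run exists and, in every run, the first coordinates of the $q_i$ exhaust $K$.
\end{lemma}

\begin{proof}
Consider programs with finitely many lines and finitely many registers holding elements of $K$. An instruction may assign to a register a polynomial in the registers, branch on an equality, guess an arbitrary value for a register, or reject. If the line number is coded in one more register, then one step of such a program is a constructible relation. Rejecting states have no successor.

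Let us first allow, in addition, finitely many counters with values in $\N$, which can be incremented, decremented, and tested for zero. They suffice to compute any recursive function \cite{Minsky}. Let $D$ be the subring of $K$ generated by a transcendence basis and let $p$ be the characteristic exponent of $K$. Fix a recursive enumeration $f_0,f_1,\dots$ of $D[X]$. With a fixed number of auxiliary registers, the program can evaluate $f_i$ at the content of a register, one monomial at a time. For $N=1,2,\dots$, let it perform the following stage.
\begin{quote}
For each $i\leq N$ with $f_i$ nonconstant, guess $b$ and reject unless $f_i(b)=0$. With this $b$, for all $j,l,e\leq N$ such that $f_l(b)\neq0$, guess $a$ in the first register and reject unless $f_l(b)a^{p^e}=f_j(b)$.
\end{quote}
Since $K$ is algebraically closed, a run exists. Let $a\in K$. Some $a^{p^e}$ lies in a finite Galois extension $E$ of the fraction field of $D$. Choose $f_i$ proportional to the minimal polynomial of a primitive element of $E$. Each of its finitely many roots $b$ generates $E$, so $a^{p^e}=f_j(b)/f_l(b)$ for some $j,l$ depending on $b$. Thus $a$ appears at every sufficiently late stage, whichever root is guessed.

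It remains to eliminate the counters. If $K$ contains an element $\theta\neq0$ of infinite multiplicative order, we store the counter value $n$ as $\theta^n$. Otherwise $K=\overline{\F}_p$, and we use the same coding with $\theta$ held in a register, initially equal to $1$. Whenever an increment produces the element $1$, the program guesses $\theta'\neq0$. By computing the powers of $\theta$ and $\theta'$ in parallel, it checks that $\theta'$ has larger order, and rejects if not. It then replaces $\theta$ by $\theta'$ and restarts from the first stage.

A run still exists. If a run restarts finitely often, the simulation is eventually exact. If it restarts infinitely often, the order of $\theta$ tends to infinity. The counter values used in the first $N$ stages are bounded independently of the guesses, so every stage is completed in this case too.
\end{proof}

\begin{proposition}\label{p:subshift}
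Suppose that $K$ has finite transcendence degree and that the finitely generated group $G$ admits a relay system. Then there are integers $c,l,r\geq1$ and a polynomial map $e\colon(K^c)^{B_r}\to K^l$ such that the set
\[
\Sigma=\{z\in(K^c)^G:e((g^{-1}z)\vert_{B_r})=0\text{ for all }g\in G\}
\]
is nonempty and, for every $z\in\Sigma$, the coordinates of the points $z(g)$, $g\in G$, exhaust $K$.
\end{proposition}

\begin{proof}
Take $\mathcal R$ and $q_0$ as in Lemma~\ref{l:machine}. Suppose that $S_0$ meets every ball of radius $r$ and that at most $C$ wires pass through any point. Provide each point of $G$ with $C$ slots. A slot consists of a pair $(q,q')\in K^m\times K^m$ and of one more coordinate, and it is \emph{occupied} if this coordinate is nonzero. Impose the following conditions at every $g\in G$:
\begin{enumerate}[(1)]
\item some slot in $gB_r$ is occupied by $(q_0,q_0)$;
\item if a slot at $g$ is occupied by $(q,q')$, then some slot in $gB_1$ is occupied either by a pair $(q,q'')$ with $(q',q'')\in\mathcal R$, or by a pair $(q'',q_0)$ with $(q,q'')\in\mathcal R$.
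\end{enumerate}
These conditions are constructible. Every constructible set is a projection of an algebraic set, so they take the required form after adding finitely many coordinates at each point.

To satisfy them, fix a run $(q_i)$. Along each wire of level $n$, place the pairs $(q_n,q_0),(q_n,q_1),\dots$ at the successive vertices. The last vertex also carries $(q_{n+1},q_0)$, since a wire of level $n+1$ starts there.

Conversely, in any $z\in\Sigma$, start from a slot given by (1) and apply (2) repeatedly. If the second alternative is used infinitely often, the successive first components form a run. If not, the second components form a run from some point on. In both cases every element of $K$ occurs.
\end{proof}

\subsection{The counterexamples}\label{ss:counter}
Keep the hypotheses and notation of Proposition~\ref{p:subshift}. The set
\[
A=\{(z,u)\in K^c\times K:(u-z_1)\cdots(u-z_c)\neq0\}
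\]
becomes an irreducible affine algebraic set when the inverse of this product is added as a coordinate. For $(z,u)\in A^G$, define
\begin{align*}
\epsilon(g)&=\bigl(e((g^{-1}z)\vert_{B_r}),\ (u(gh)-u(g))_{h\in M}\bigr),\\
\tau(z,u)(g)&=\bigl(z(g),\ \epsilon(g),\ u(g)\epsilon(g)\bigr).
\end{align*}
This is an algebraic cellular automaton with values in $A'^G$, where $A'$ is an affine space. Fix a closed embedding $A\subset A'$. For $Z\subset G$, define $\tau_Z\colon A^Z\to A'^Z$ by the same rule at the points $g$ with $gB_r\subset Z$, and by $\tau_Z(x)(g)=x(g)$ at the other points of $Z$.

\begin{lemma}\label{l:gadget}
The map $\tau_Z$ is injective for every $Z\subset G$. The image of $\tau=\tau_G$ is not closed.
\end{lemma}

\begin{proof}
Two configurations with the same image under $\tau_Z$ are of the form $(z,u)$ and $(z,u')$. Suppose that $u(g)\neq u'(g)$ for some $g\in Z$. Then $gB_r\subset Z$, and their common value of $\epsilon(g)$ is zero. So $u$ and $u'$ are both constant on $gM$, where they still differ. By connectedness, $Z=G$, $z\in\Sigma$, and $u$ is constant. This constant differs from all the coordinates of $z$, contrary to Proposition~\ref{p:subshift}.

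For the same reason, if $z\in\Sigma$, then $y=(z,0,0)$ has no preimage under $\tau$. On a finite subset of $G$, however, we can take $u$ to be a constant avoiding the finitely many coordinates of $z$ there. Hence $y$ is in the closure of the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classification}]
Condition (d) implies (a) by Subsection~\ref{ss:induction}, Propositions~\ref{p:closed} and~\ref{p:large}, and Theorem~\ref{t:Z}. Clearly (a) implies (b) and (c).

Suppose that (d) fails. Then $K$ has finite transcendence degree and $G$ has a finitely generated subgroup which is not virtually cyclic. If this subgroup is virtually nilpotent, it contains $\Z^2$. By Example~\ref{ex:plane} and Theorem~\ref{t:relay}, some finitely generated subgroup of $G$ therefore admits a relay system. By Subsection~\ref{ss:induction}, we may assume that it is $G$ itself. Lemma~\ref{l:gadget} shows that (c) fails.

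To disprove (b), consider the disjoint union $\widetilde A=A\sqcup(A'\times\{0,1\})$, which is an affine algebraic set. Given $x\in\widetilde A^G$, let $Z=x^{-1}(A)$ and put
\[
\widetilde\tau(x)(g)=
\begin{cases}
(\tau_Z(x\vert_Z)(g),1)&\text{if }g\in Z,\\
(b,0)&\text{if }x(g)=(b,i)\in A'\times\{0,1\}.
\end{cases}
\]
The local rule is regular on each connected component of its domain, so $\widetilde\tau\colon\widetilde A^G\to\widetilde A^G$ is an algebraic cellular automaton. The image of $x$ determines $Z$. By Lemma~\ref{l:gadget}, it then determines all of $x$ except the bits $i$. Thus the fibers of $\widetilde\tau$ are compact. Its image meets $(A'\times\{1\})^G$ in a copy of $\tau(A^G)$, and hence is not closed.
\end{proof}

We finally turn to the hypotheses of Theorem~\ref{t:equidim}.

\begin{proposition}\label{p:kaplansky}
Suppose that $K$ has finite transcendence degree and that $H$ is a group such that $ab=1\neq ba$ for some $a,b\in K[H]$. Then, over $H\times\Z^2$, there is an injective algebraic cellular automaton from an equidimensional alphabet to itself whose image is not closed.
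\end{proposition}

\begin{proof}
Put $G=H\times\Z^2$. Right convolution by $a$ and by $b$ defines linear cellular automata $T$ and $S$ on $K^G$ with $ST=\Id$. The configuration $f=1-ba$ is nonzero, has finite support $E$, and satisfies $Sf=0$. Let $A$ and $A'$ be as above for the group $\Z^2$, and fix $a_0\in A$. We let $T$ and $S$ act on $A'^G$ coordinatewise.

Take the alphabet $\{0,1\}\times A\times A'$. Given a configuration $(s,x,v)$, let $Z$ be the set of $g\in G$ such that $g$ is the only point of $gEE^{-1}$ at which $s=1$. The sets $gE$, $g\in Z$, are disjoint. Applying the maps of Lemma~\ref{l:gadget} to $x\vert_Z$ in each coset of $\Z^2$ gives $w\in A'^Z$. Send $(s,x,v)$ to
\[
\Bigl(s,\ x',\ Tv+\sum_{g\in Z}(gf)\,w(g)\Bigr),
\]
where $x'$ equals $a_0$ on $Z$ and $x$ elsewhere. This defines an algebraic cellular automaton. Applying $S$ to the last component recovers $v$. We then recover $w$, and finally $x$, so the cellular automaton is injective.

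Now let $s$ be the characteristic function of $\{1\}\times\Z^2$. For $w\in A'^{\Z^2}$, the configuration $(s,a_0,\sum(gf)w(g))$ lies in the image if and only if $w\in\tau(A^{\Z^2})$. Hence the image is not closed.
\end{proof}

\begin{questions}
We leave open the two problems below.
\begin{enumerate}[(Q1)]
\item In positive characteristic, for which groups does the conclusion of Theorem~\ref{t:equidim} hold?
\item Does every injective algebraic cellular automaton $A^\Z\to A^\Z$ over $\R$ have the closed image property (cf.\ \cite[Question (Q2)]{CC})?
\end{enumerate}
\end{questions}

\end{document}
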